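\documentclass[11pt]{article}
\title{\textbf{Maximal foliations by an elliptic deformation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\begin{document}
\maketitle

\begin{abstract}
Chen and Wu recently used the mean curvature flow and the bounded $L^2$ curvature theorem to construct maximal foliations from asymptotically flat vacuum data with small mean curvature. We obtain the foliation and its energy bounds, under the same hypotheses, by a short argument that needs neither tool.

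Their theorem also asserts that the foliation covers the initial surface, with a smallness threshold that depends on the data only through a Sobolev constant and a volume ratio. We show by a counterexample that this clause is false as stated. We prove it when the threshold may also depend on a scale invariant $L^q$ norm of the second fundamental form, which is finite for all such data if $q<3$ is close to $3$.
\end{abstract}

\section{Introduction}

\subsection{The existence problem}

Maximal foliations are the gauge in which the stability of Minkowski space \cite{CK93} and the bounded $L^2$ curvature theorem \cite{KRS15} were proved. Their existence is not automatic. Bartnik's theorem \cite{B84} requires information on the interior of the spacetime, and the continuity argument of \cite{C76} assumes a suitably bounded curve of data ending at the flat data. Chen and Wu \cite{CW26} proposed a criterion that involves only the given data.

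Let $(M_0,g,h)$ be a smooth solution of the vacuum constraints, $H=\operatorname{tr}h$, and $(\M,\bar g)$ its maximal development. Suppose that, outside a compact set, $M_0$ is the exterior of a ball in $\R^3$, and that for some $\epsilon\in(0,1)$
\begin{equation}\label{AF}
g-\delta=O_4(r^{-\epsilon}),\qquad h=O_3(r^{-1-\epsilon}),\qquad H=O_3(r^{-2-\epsilon}).
\end{equation}
The subscript counts the derivatives that decay correspondingly. Let $\alpha_0,\alpha_1$ satisfy
\begin{align}
\|f\|_{3/2}&\le\alpha_0\|\nabla f\|_1 &&\text{for all } f\in C_0^\infty(M_0),\label{Sob}\\
\alpha_1^{-1}r^3&\le\operatorname{vol}B(x_0,r)\le\alpha_1r^3&&\text{for some $x_0$ and all } r>0.\label{vol}
\end{align}
On a spacelike hypersurface $\Sigma$, let $W$ be the spacetime curvature, split into tensors on $\Sigma$ by means of the unit normal. Put
\begin{align*}
\E_1(\Sigma)&=\int_\Sigma|W|^2+|\nabla h|^2+|h|^4,\\
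\E_2(\Sigma)&=\int_\Sigma|\nabla W|^2+|\nabla^2h|^2+|h|^6+|W|^3+|\nabla h|^3,
\end{align*}
and $E_i^2=\E_i(M_0)$. For $1<p_0<\frac32$, the smallness conditions of \cite{CW26} are
\begin{gather}
\|H\|_{p_0}(E_1E_2)^{\frac{3-p_0}{2p_0}}<\epsilon_0,\qquad
\|H\|_{p_0}E_1^{\frac6{p_0}-2}<\epsilon_0,\label{H1}\\
\big(\|\nabla H\|_2^2+\|H\|_\infty\big)\big(\|\nabla^2H\|_2^2+E_1E_2\|H\|_\infty\big)<\epsilon_0^4E_1^8.\label{H2}
\end{gather}
Their Theorem 1.1 makes three assertions, with $\epsilon_0$ and $C$ depending only on $p_0,\alpha_0,\alpha_1$:
\begin{itemize}
\item[(a)] a region $\bar M\subset\M$ is foliated by asymptotically flat maximal hypersurfaces $\Sigma_\tau$, the level sets of a time function;
\item[(b)] $\E_i(\Sigma_\tau)\le CE_i^2$ for $i=1,2$;
\item[(c)] $M_0\subset\bar M$.
\end{itemize}
We prove (a) and (b) as stated. We do not prove (c) with this dependence of $\epsilon_0$, because in that form it is false. We prove it with one more constant in the dependence.

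\subsection{Our strategy and main results}

If a hypersurface moves with normal speed $N$, then $\partial_sH=-LN$, where
\[
L=-\Delta+|h|^2.
\]
Let $F$ be the initial mean curvature, and determine $N$ by $LN=F$. Then $H=(1-s)F$, so the hypersurface is maximal at $s=1$. From there we continue with $LN=0$ and $N\to1$ at infinity, which produces the foliation. One elliptic estimate and one Gronwall argument control both stages. Since $s$ stays bounded, no decay in time has to be proved. No derivatives beyond those in $\E_2$ have to be estimated.

Set
\[
K=\max\{E_1^2,(E_1E_2)^{1/2}\},\qquad \alpha_2=K^{\frac3q-1}\|h\|_{L^q(M_0)}\quad(2<q<3).
\]
The number $\alpha_2$ is scale invariant. By \eqref{AF} it is finite when $q>3/(1+\epsilon)$.

\begin{theorem}\label{main}
There are $c,C>0$, depending only on $p_0$ and $\alpha_0$, with the following property. Suppose that the data satisfy \eqref{AF}, \eqref{Sob}, \eqref{H1} and \eqref{H2} with $\epsilon_0\le c$, and put $\tau_0=c/K$.

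{\rm(i)} There are an open set $\bar M\subset\M$ and a $C^1$ time function $\tau:\bar M\to(-\tau_0,\tau_0)$ whose level sets $\Sigma_\tau$ are smooth maximal Cauchy surfaces of $\M$. They satisfy $g-\delta=O_2(r^{-\epsilon})$, $h=O_1(r^{-1-\epsilon})$ and
\[
\E_1(\Sigma_\tau)\le CE_1^2,\qquad\E_2(\Sigma_\tau)\le CE_2^2.
\]

{\rm(ii)} The lapse $n$ of $\tau$ tends to $1$ at infinity, and
\[
n_0:=\inf_{\bar M}n\ge\exp\big(-C_q(1+\alpha_2^2)\big),\qquad C_q=C_q(p_0,\alpha_0).
\]
If $\epsilon_0\le n_0/C$, then $M_0\subset\bar M$.
\end{theorem}

Thus (a), (b) and (c) all hold with $\epsilon_0=\epsilon_0(p_0,q,\alpha_0,\alpha_2)$. The next result shows that $\alpha_2$ cannot be replaced by $\alpha_1$, however the foliation is chosen.

\begin{theorem}\label{counter}
There are constants $\alpha_0,\alpha_1$ with the following property. For every $p_0\in(1,\frac32)$ and $\epsilon_0>0$ there are smooth vacuum data satisfying \eqref{AF}--\eqref{H2}, and a point of $M_0$ that lies on no complete asymptotically flat maximal hypersurface of $\M$.
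\end{theorem}

\begin{remark}\rm
In \cite[Section 11]{CW26}, (c) is deduced from a bound $n\ge n_0(\alpha_0,\alpha_1)$, which is attributed to \cite{KRS15}. The main theorem of \cite{KRS15} does not state such a bound, and the bound fails in our example.
\end{remark}

The closest earlier work is \cite{CW26}. The energies come from there, and Section 5 adapts the computations of its Section 8 to a general lapse. The use of the Bianchi and Codazzi systems follows \cite{CK93}. Prescribing the mean curvature through an elliptic lapse equation is the gauge of Choquet-Bruhat and York \cite{CY96}, who work with a positive lapse; ours may change sign. Slices that are maximal outside a compact set appear in \cite{BCM90}. The sources of the counterexample are given in Section 7. We do not address the convergence of the mean curvature flow, which is a separate theorem of \cite{CW26}.

Section 2 constructs the deformation and gives a criterion for continuing it. Section 3 sets up the bootstrap. Sections 4 and 5 contain the estimates. Theorem \ref{main} is proved in Section 6 and Theorem \ref{counter} in Section 7.

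\section{The deformation}

This section is qualitative, and its constants may depend on the data. We write $\nu$ for the future unit normal and $h=\langle D\nu,\cdot\rangle$. Under $\partial_sX=N\nu$,
\begin{equation}\label{var}
\begin{gathered}
\partial_sg=2Nh,\qquad D_s\nu=\nabla N,\qquad\partial_sH=-LN,\\
\partial_sh_{ij}=\nabla_i\nabla_jN+N(h^2_{ij}-W_{i0j0}).
\end{gathered}
\end{equation}

\subsection{Preliminaries}

A function lies in $C^{k,\alpha}_a$ if it is locally $C^{k,\alpha}$ and its rescalings $r^{-a}f(r\,\cdot)$ are bounded in $C^{k,\alpha}$ of a fixed annulus. Put
\[
\X=C^{2,1/4}_{-\epsilon/2},\qquad\Y=C^{0,1/4}_{-2-\epsilon/2}.
\]
Besides standard elliptic theory \cite{GT}, we use three classical results.

\smallskip
(A) \emph{Local existence} \cite{HKM77,CG69}. Consider smooth vacuum data on a ball $B_2\subset\R^3$, with $g,g^{-1}$ bounded in $H^k$ and $h$ bounded in $H^{k-1}$, $k\ge3$. In wave coordinates with $\partial_t=\nu$ at $t=0$, they determine a smooth solution on $(-\theta,\theta)\times B_1$ whose derivatives of order at most $k$ are bounded in $L^\infty_tL^2_x$. These bounds and $\theta$ depend only on the bounds for the data. The solution depends continuously on the data, and is $O(\kappa)$-close to Minkowski space if the data are $\kappa$-close to flat data. If $B_2$ is part of a spacelike Cauchy surface of $\M$, the solution is part of $\M$.

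(B) \emph{Harmonic coordinates} \cite[Theorem 5.4]{P97}. Suppose that a complete $3$-manifold has $\|Ric\|_2\le A$ and $\operatorname{vol}B(x,r)\ge r^3/A$ for all $x$ and $r\le1$. Then balls of some radius $r_0(A)$ carry harmonic coordinates in which $\frac12\delta\le g\le2\delta$ and $\|g\|_{H^2}\le C(A)$.

(C) \emph{Invertibility} \cite[Theorem 9.2]{LP87}. On an asymptotically flat hypersurface with $h\in C^{0,1/4}_{-1-\epsilon}$, the operator $L:\X\to\Y$ is an isomorphism. (The injectivity required there follows from the maximum principle.)

\smallskip
Apply (A) with $k=4$ to rescaled balls of radius comparable to $r$ in the end of $M_0$, and patch the solutions by uniqueness. This gives coordinates on a region $\{r>R_0,\ |t|<\theta r\}$ of $\M$. In them the rescaled coefficients $\bar g(r\,\cdot)$ differ from the Minkowski metric by $O(r^{-\epsilon})$, with four derivatives in $L^\infty_tL^2_x$. By Sobolev embedding the same bound holds in $C^{2,1/3}$. By the trace theorem it holds for three derivatives in $L^2$ of any uniformly Lipschitz graph.

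A graph $t=f(x)$ has mean curvature
\begin{equation}\label{graph}
H=a^{ij}\partial_i\partial_jf+b^i\partial_if+\bar H(f,x).
\end{equation}
Here $a^{ij}$ and $b^i$ are smooth in $(\bar g,\partial f)$, $b^i$ is also linear in $\partial\bar g$, and $\bar H$ is the mean curvature of the level sets of $t$. Both $\bar H(0,\cdot)$ and $\partial_t\bar H$ lie in $C^{0,1/3}_{-2-\epsilon}$.

\begin{lemma}\label{end}
Let $t=f(x)$, $r\ge R$, be a smooth graph with $|f|\le A$, $|\partial f|\le\frac12$, $f\to t_\infty$ at infinity, and $H=O_2(r^{-2-\epsilon})$. Then, for large $r$, we have $f-t_\infty\in C^{2,1/3}_{-\epsilon}$ and $f\in C^{3,1/3}_{1-\epsilon}$. In particular $g-\delta=O_2(r^{-\epsilon})$ and $h=O_1(r^{-1-\epsilon})$. The region $\{r>\varrho\}$ contributes $O(\varrho^{-1})$ to $\E_1$ and $\E_2$. All bounds are uniform when the hypotheses are.
\end{lemma}

\begin{proof}
On a fixed annulus, $\tilde f=r^{-1}f(r\,\cdot)$ solves a uniformly elliptic quasilinear equation, so its gradient is H\"older bounded \cite[Theorem 13.6]{GT}. Write $\bar H(f,x)=\bar H(0,x)+ef$, where $e$ is an average of $\partial_t\bar H$, and read \eqref{graph} as a linear equation. Schauder estimates give $\|\tilde f\|_{C^{2,1/3}}\le C/r$. Hence the Euclidean Laplacian of $f$ is $O(r^{-2-\epsilon})$. Comparison with $\pm Cr^{-\epsilon}$ gives $f-t_\infty=O(r^{-\epsilon})$, and Schauder estimates give the first claim. Differentiating the equation once and twice, we obtain $\|\tilde f\|_{C^{3,1/3}}+\|\tilde f\|_{H^4}\le Cr^{-\epsilon}$. The other claims follow.
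\end{proof}

A \emph{slice} is a smooth spacelike Cauchy surface of $\M$ that has compactly supported mean curvature and, near infinity, is a graph with $f-t_\infty\in\X$. We call the constant $t_\infty$ its \emph{height}.

Let $\Sigma$ be a slice or $M_0$. Choose a future timelike field $T$ that equals $\partial_t$ for large $r$ and equals $\nu$ on the support of $H_\Sigma$. The graph of a function $u$ on $\Sigma$ is obtained by following $T$ for time $u$. Let $\mathcal H(u)$ be its mean curvature, regarded as a function on $\Sigma$.

\begin{lemma}\label{ift}
For $(\lambda,\eta)$ near $(0,H_\Sigma)$ in $\R\times\Y$ there is a unique small $u=u(\lambda,\eta)\in\lambda+\X$ with $\mathcal H(u)=\eta$. It is a $C^1$ function of $(\lambda,\eta)$, and its graph is a Cauchy surface.
\end{lemma}

\begin{proof}
By \eqref{graph} and $\frac14<\frac13$, the map $\mathcal H:\R\oplus\X\to\Y$ is $C^1$ near $0$. The tangential part of $T$ vanishes on the support of $H_\Sigma$. Hence $D\mathcal H(0)v=-L(av)$ with $a=-\langle T,\nu\rangle$, and (C) allows us to apply the implicit function theorem.

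In a thin slab about $\Sigma$, causal curves have bounded coordinate speed. An inextendible causal curve that enters the slab therefore crosses it, and meets each $C^1$-small graph exactly once on the way. So if one of these graphs is a Cauchy surface, all of them are.
\end{proof}

\subsection{Short time existence}

Let $\Sigma$ be a slice with mean curvature $F$. We look for embeddings $X_s:\Sigma\to\M$ onto slices, with $X_0$ the inclusion and $\partial_sX=N\nu$, in two cases:
\[
\text{(I)}\quad LN=F,\ \ N\in\X;\qquad\qquad
\text{(II)}\quad F=0,\ \ LN=0,\ \ N\in1+\X.
\]
As a function on $\Sigma$, $F$ does not depend on $s$. We require $X_s$ to be $C^1$ in $s$ with values in $C^\infty_{loc}$, and the graph functions at infinity to be continuous in $s$ with values in $\R\oplus\X$. By \eqref{var}, $X_s$ has mean curvature $(1-s)F$.

\begin{proposition}\label{short}
Both problems have a solution for small $s$.
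\end{proposition}

\begin{proof}
For (II), take the graphs of $u(s,0)$ and parametrize them by their normal trajectories.

For (I), fix a compact neighbourhood of $\operatorname{supp}F$. Let $\mathcal K$ be the set of $\Lambda$-Lipschitz functions $\eta$ on $[0,s_0]\times\Sigma$ that are supported there and satisfy $\eta_0=F$. It is compact and convex in $C([0,s_0];\Y)$, and $\|\eta_s-F\|_\Y\le C\Lambda s^{3/4}$. Given $\eta\in\mathcal K$, put $u_s=u(0,(1-s)\eta_s)$ and solve $LN=\eta_s$ on the graph of $u_s$. Project $N\nu$ along $T$ to a vector field $V_s$ on $\Sigma$, and let $\phi_s$ be its flow.

If $s_0=s_0(\Lambda)$ is small, then $V$ is bounded in $C^1$ independently of $\Lambda$, and depends continuously on $\eta$. So for large $\Lambda$, the map $\eta\mapsto F\circ\phi_s^{-1}$ takes $\mathcal K$ continuously into itself. By Schauder's theorem it has a fixed point.

If $\eta_s$ is bounded in $C^{k,1/4}$, then $u_s$ and $N$ are locally bounded in $C^{k+2,1/4}$. Hence $V_s$, $\phi_s$ and $\eta_s$ are locally bounded in $C^{k+1,1/4}$. By induction the fixed point is smooth in space, and so $\phi_s$, $\eta_s$ and $u_s$ are $C^1$ in $s$.

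Let $X_s(x)$ be the point of the graph over $\phi_s(x)$. Its velocity is $N\nu+vT$, where $v=\partial_su_s+N/\langle T,\nu\rangle\in\X$. Its mean curvature is $(1-s)F$. Differentiating in $s$ gives $-\eta_s=-LN+D\mathcal H(u_s)v$. Since $D\mathcal H(u_s)$ is invertible on $\X$, we get $v=0$.
\end{proof}

\subsection{Continuation}

\begin{proposition}\label{cont}
Consider a solution on a bounded interval $[0,s_*)$. Suppose that the metrics $g_s$ are uniformly equivalent and that $\E_1$, $\E_2$, $|h|$, $|N|$, $|\nabla N|$ are bounded. Then the solution extends to $s_*$. It extends beyond $s_*$ in case {\rm(II)}, and in case {\rm(I)} if $s_*<1$.
\end{proposition}

\begin{proof}
We first show that no point leaves $\M$. By the Gauss equation, $Ric$ and $\nabla Ric$ are bounded in $L^2$, so (B) applies uniformly in $s$. In harmonic coordinates,
\[
g^{ab}\partial_a\partial_bg_{ij}=-2R_{ij}+\partial g*\partial g.
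\]
This bounds $g$ successively in $W^{2,3}$, $W^{2,6}$ and $H^3$. Also $h$ is bounded in $H^2$. By (A), each point $X_s(x)$ is the centre of a chart of $\M$ of fixed size, in which $\bar g$, $\bar g^{-1}$, $\partial\bar g$ are uniformly bounded and $\nu=\partial_t$ on the slice.

The equations $\partial_sX=N\nu$ and $D_s\nu=\nabla N$ keep $X$ in the inner half of such a chart, and $\nu$ bounded, for a fixed length of time. Using the charts at a time $s_1$ close to $s_*$, we see that $(X_s,\nu_s)$ converges locally uniformly as $s\to s_*$.

The same argument in the asymptotic chart shows that, for $s\ge s_1$, the slices are maximal graphs over a fixed exterior region, with $|f|\le A$ and $|\partial f|\le\frac12$. By Lemma \ref{end} they converge there in $\R\oplus\X$.

Extend $\partial_t$ from the far region to a timelike field on $\M$. The slices are Cauchy surfaces, hence entire graphs over $M_0$ along this field. Over a compact set they stay in a compact part of $\M$, are uniformly spacelike, and have bounded $h$. So they are locally bounded in $C^2$. Since $|\nabla F|$ is bounded, the induction in Proposition \ref{short} bounds all their derivatives locally. Thus they converge smoothly to an entire spacelike graph. For $s$ near $s_*$ they are small graphs over the limit, which is therefore a Cauchy surface by the last step of Lemma \ref{ift}.

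So the limit is a slice, and $N$ converges by (C). We restart with Proposition \ref{short}, using the parameter $(s-s_*)/(1-s_*)$ in case (I).
\end{proof}

\section{Bootstrap assumptions}

From now until the end of Section 6, $C$ depends only on $p_0$ and $\alpha_0$. Condition \eqref{H2} forces $E_1>0$, hence also $E_2>0$. Theorem \ref{main} is scale invariant, so we assume $K=1$. Then $E_1\le1$ and $E_1E_2\le1$.

Inequality \eqref{Sob} is equivalent to the isoperimetric inequality. By symmetrization it gives, for tensors $G$ that tend to zero at infinity,
\begin{equation}\label{GN}
\|G\|_6\le C\|\nabla G\|_2,\qquad\|G\|_\infty^2\le C\|G\|_6\|\nabla G\|_6.
\end{equation}

Put $y=\|\nabla H\|_2$. The hypotheses give $\|H\|_{p_0}<\epsilon_0$ and $y\|\nabla^2H\|_2<\epsilon_0^2$. Since $y^2\le\|H\|_2\|\Delta H\|_2$ and $\|H\|_2\le\|H\|_{p_0}+\|H\|_6$, we get $y^3\le C\epsilon_0^2(\epsilon_0+y)$. Hence
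\begin{equation}\label{small}
\|H\|_{p_0}+\|\nabla H\|_2\le C\epsilon_0.
\end{equation}
This is all that we use of \eqref{H1} and \eqref{H2}.

We next replace $M_0$ by a slice. Let $\xi$ be a cutoff function equal to $1$ near $0$, and put $F=\xi(r/R)H$. As $R\to\infty$ we have $F\to H$ in $\Y$. So $u_R=u(0,F)$ tends to zero in $\X$ and, by elliptic regularity, in $C^\infty_{loc}$. Its graph $S_0$ is a slice of height $0$. The metric $g_0$ of $S_0$ tends to $g$ uniformly, and the difference of the second fundamental forms tends to zero in $L^2\cap L^3$. By Lemma \ref{end}, $\E_i(S_0)\to E_i^2$. Fix $R$ so large that $\frac12g\le g_0\le2g$,
\begin{equation}\label{start}
\E_i(S_0)\le2E_i^2,\qquad\|F\|_{p_0}+\|\nabla F\|_2\le C\epsilon_0,\qquad\|h\|_{L^q(S_0)}\le C(1+\alpha_2),
\end{equation}
and the graphs of $su_R$, $0\le s\le1$, move with normal speed at most $\epsilon_0$.

Starting from $S_0$, we solve (I) for $0\le s\le1$, and then (II) for $|s|\le\tau_0$. Put $\delta=\epsilon_0$ in the first stage. In the second stage put $\delta=1$; there $F=0$. For a constant $P\ge2$ to be chosen, the bootstrap assumptions are
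\begin{equation}\label{boot}
\tfrac12g_0\le g_s\le2g_0,\qquad\E_1\le P^2E_1^2,\qquad\E_2\le P^2E_2^2.
\end{equation}
We write $C_P$ for constants that may also depend on $P$. Under \eqref{boot}, the isoperimetric inequality, \eqref{GN}, and the bound for $F$ in \eqref{start} hold on each slice. By \eqref{GN} and H\"older's inequality,
\[
\|h\|_\infty^2+\|\nabla h\|_3^2+\|W\|_3^2\le C(\E_1\E_2)^{1/2}\le C_P.
\]
The Gauss equation gives $|Rm|\le C(|W|+|h|^2)$. Therefore
\begin{equation}\label{coef}
\|h\|_\infty+\big\|\,|W|+|Rm|+|\nabla h|+|h|^2\,\big\|_p\le C_P\qquad(2\le p\le3).
\end{equation}

We also need the following inequalities, in which $\dv$ and $\curl$ act on the first index:
\begin{align}
\int|\nabla G|^2&\le\int|\dv G|^2+|\curl G|^2+C|Rm||G|^2,\label{B1}\\
\int|\nabla^2G|^2&\le\int|\Delta G|^2+C|Rm|^2|G|^2+C|Rm||\nabla G|^2.\label{B2}
\end{align}
The first follows by integrating by parts and commuting derivatives. The second is the first applied to $\nabla G$.

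Schauder estimates give $\nabla^kN=O(r^{-k})$ for $k\le3$. Together with Lemma \ref{end}, this justifies, by means of cutoffs, all the integrations by parts and differentiations of integrals below. Lemma \ref{end} also shows that $\E_1$ and $\E_2$ are continuous in $s$.

\section{The estimates of the lapse}

The first lemma is the classical level set estimate, as in \cite{T76}.

\begin{lemma}\label{sup}
Let $1<p<\frac32$. Let $w$ be a smooth function with $\limsup w\le0$ at infinity and $-\Delta w\le|G|$ on $\{w>0\}$. Then $w\le C(p,\alpha_0)(\|G\|_p+\|G\|_6)$.
\end{lemma}

\begin{proof}
Let $v(t)=\operatorname{vol}\{w>t\}$. For almost every $t\in(0,\sup w)$, the isoperimetric inequality, the coarea formula and the divergence theorem give
\[
v^{4/3}\le C\operatorname{area}(\{w=t\})^2\le-Cv'\int_{\{w=t\}}|\nabla w|\le-Cv'\int_{\{w>t\}}|G|.
\]
The last integral is at most $\min\{v^{5/6}\|G\|_6,\ v^{1-1/p}\|G\|_p\}$. Dividing by $v^{4/3}$ and integrating in $t$, we obtain
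\[
\sup w\le C\|G\|_6\int_0^1v^{-1/2}\,dv+C\|G\|_p\int_1^\infty v^{-\frac13-\frac1p}\,dv.\qedhere
\]
\end{proof}

\begin{proposition}\label{lapse}
Under \eqref{boot},
\[
\|N\|_\infty+\|\nabla N\|_\infty+\|\nabla N\|_6+\|\nabla^2N\|_2+\|\nabla^2N\|_3\le C_P\delta.
\]
\end{proposition}

\begin{proof}
In case (I), Lemma \ref{sup} applied to $\pm N$ gives $|N|\le C\delta$. In case (II), the maximum principle gives $0<N\le1$.

Since $\Delta N=|h|^2N-F$, \eqref{coef} gives $\|\Delta N\|_2\le C_P\delta$. Integration by parts gives $\|\nabla N\|_4^2\le C\|N\|_\infty\|\nabla^2N\|_2$. So \eqref{B1} with $G=\nabla N$ yields
\[
\|\nabla^2N\|_2^2\le C_P\delta^2+C_P\delta\|\nabla^2N\|_2.
\]
This bounds $\|\nabla^2N\|_2$, and hence $\|\nabla N\|_6$. Next,
\[
\|\nabla\Delta N\|_2\le\|\nabla F\|_2+2\|N\|_\infty\|h\|_\infty\|\nabla h\|_2+\|h\|_6^2\|\nabla N\|_6\le C_P\delta.
\]
Put $y=\|\nabla^3N\|_2$. By \eqref{B2} with $G=\nabla N$, and by \eqref{GN},
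\[
y^2\le C_P\big(\delta^2+\|\nabla N\|_\infty^2+\|\nabla^2N\|_4^2\big)\le C_P\big(\delta^2+\delta y+\delta^{1/2}y^{3/2}\big).
\]
Thus $y\le C_P\delta$, and \eqref{GN} gives the remaining bounds.
\end{proof}

\section{Curvature and second fundamental form estimates}

The derivatives of $h$ can be recovered on each slice, so we propagate only
\[
Q_1=\int|W|^2+|h|^4+|\nabla F|^2,\qquad Q_2=\int|\nabla W|^2+|W|^3+|h|^6+|\nabla^2F|^2.
\]

\begin{lemma}\label{EQ}
We have $\E_i\le CQ_i$ for $i=1,2$, with a numerical constant $C$.
\end{lemma}

\begin{proof}
By the Codazzi equation, $\curl h$ is a component of $W$ and $\dv h=(1-s)\nabla F$. So \eqref{B1} gives $\|\nabla h\|_2^2\le CQ_1$.

The same equations give $|\Delta h|\le C(|\nabla^2F|+|\nabla W|+|Rm||h|)$. Integration by parts gives $\|\nabla h\|_3^2\le C\|h\|_6\|\nabla^2h\|_2$. Since $\|Rm\|_3\|h\|_6\le CQ_2^{1/2}$, \eqref{B2} yields
\[
\|\nabla^2h\|_2^2\le CQ_2+CQ_2^{1/2}\|\nabla^2h\|_2.
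\]
Hence $\|\nabla^2h\|_2^2\le CQ_2$, and then $\|\nabla h\|_3^3\le CQ_2$.
\end{proof}

\begin{proposition}\label{energy}
Under \eqref{boot}, $|\frac{d}{ds}Q_i|\le C_P\delta\,Q_i$ for $i=1,2$.
\end{proposition}

\begin{proof}
In terms of the electric and magnetic parts of $W$, the Bianchi identities form a system of Maxwell type \cite[Chapter 7]{CK93}:
\begin{equation}\label{Bia}
\partial_sW=NA^k\nabla_kW+(\nabla N+Nh)*W.
\end{equation}
Here $A$ is parallel, each $A^k$ is symmetric, and $*$ denotes a contraction. Differentiating, and using $\partial_sF=0$, we find
\begin{equation}\label{dBia}
\begin{split}
\partial_s\nabla W&=NA^k\nabla_k\nabla W+(\nabla N+Nh)*\nabla W+B*W,\\
\partial_s\nabla^2F&=B*\nabla F.
\end{split}
\end{equation}
The tensors denoted by $B$ satisfy
\[
|B|\le C\big(|\nabla^2N|+|\nabla N||h|+|N||\nabla h|+|N||Rm|\big).
\]
By \eqref{coef} and Proposition \ref{lapse},
\[
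\|\nabla N\|_\infty+\|Nh\|_\infty+\|B\|_3\le C_P\delta.
\]
In particular, the variation of the metric contributes at most $C_P\delta Q_i$.

By the symmetry of $A^k$, one integration by parts turns the principal terms of \eqref{Bia} and \eqref{dBia} into integrals bounded by $C\int|\nabla N||W|^2$ and $C\int|\nabla N||\nabla W|^2$. By \eqref{GN},
\[
\|B*W\|_2+\|B*\nabla F\|_2\le C_P\delta\,Q_2^{1/2}.
\]
This settles the integrals of $|W|^2$, $|\nabla W|^2$, $|\nabla F|^2$ and $|\nabla^2F|^2$. For the integral of $|W|^3$, the principal term is at most
\[
C\|N\|_\infty\|W\|_3\|W\|_6\|\nabla W\|_2\le C_P\delta\,Q_2.
\]
Finally let $k=2i+2$. We use \eqref{var} and integrate the term with $\nabla^2N$ by parts. This gives
\[
\Big|\frac d{ds}\int|h|^k\Big|\le C_P\delta\int|h|^{k-2}\big(|\nabla h|+|W|+|h|^2\big)\le C_P\delta\,\E_i,
\]
and Lemma \ref{EQ} completes the proof.
\end{proof}

\section{Maximal foliations}

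\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence and bounds.} On $S_0$ we have $Q_i\le CE_i^2$. Replacing $F$ by $0$ between the two stages does not increase $Q_i$. As long as \eqref{boot} holds, Lemma \ref{EQ} and Proposition \ref{energy} therefore give
\[
\E_i\le C_0E_i^2e^{C_P(\epsilon_0+\tau_0)}
\]
with a numerical constant $C_0\ge1$. From $\partial_sg=2Nh$ we also get
\[
e^{-C_P(\epsilon_0+\tau_0)}g_0\le g_s\le e^{C_P(\epsilon_0+\tau_0)}g_0.
\]
Take $P^2=4C_0$, and then $c$ so small that $e^{2cC_P}\le\frac32$. For $\epsilon_0\le c=\tau_0$ these bounds improve \eqref{boot}. By continuity, \eqref{boot} holds as long as the solution exists. By Propositions \ref{short}, \ref{cont} and \ref{lapse}, both stages can be completed.

The second stage gives maximal slices $\Sigma_s$ of height $s$, for $|s|\le\tau_0$. Since $N>0$, they move strictly to the future, and those with $|s|<\tau_0$ foliate an open set $\bar M$. The function $\tau=s$ is a time function with lapse $n=N$. Together with Lemma \ref{end}, this proves (i).

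\emph{The lapse.} By \eqref{var}, \eqref{coef} and Proposition \ref{lapse}, $\|\partial_sh\|_q\le C\delta$. So \eqref{start} gives $\|h\|_{L^q(\Sigma_\tau)}\le C(1+\alpha_2)$. The function $w=-\log n$ tends to zero at infinity and satisfies
\[
-\Delta w=|h|^2-|\nabla w|^2\le|h|^2.
\]
Lemma \ref{sup} with $p=q/2$, together with \eqref{coef}, gives $w\le C_q(1+\alpha_2^2)$.

\emph{Covering.} Travel from $\Sigma_0$ back to $S_0$ along the first stage, and then to $M_0$ along the graphs of $su_R$. This path has parameter length $2$ and normal speed at most $C\epsilon_0$. While the moving surface lies in $\bar M$, let $m$ be the supremum of $|\tau|$ on it. All these surfaces have height $0$, so $\tau\to0$ at infinity, uniformly along the path. If $m>0$, it is therefore attained. At any point where it is attained, the surface is tangent to a leaf, so $\tau$ changes there at a rate at most $C\epsilon_0/n_0$. Hence $m\le2C\epsilon_0/n_0$. If this number is at most $\tau_0/2$, the surface never leaves $\bar M$. Thus $M_0\subset\bar M$.
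\end{proof}

\section{A counterexample to uniform covering}

Inside a Schwarzschild black hole, the maximal slices do not get past the cylinder $r=3m/2$ \cite{E73}. We attach a thin cone to a long piece of this cylinder, and round off its tip at a small scale $\ell_0$. The constants $\alpha_0,\alpha_1$ do not depend on $\ell_0$. Conditions \eqref{H1} and \eqref{H2} allow a bump at the tip of height $\beta\ell_0$, with $\beta$ independent of $\ell_0$. We will show that maximal hypersurfaces rise only to height $O(\ell_0^{3/2})$ there.

\subsection{A barrier lemma}

For a function $\chi$ on a spacelike hypersurface $S$, put
\[
w=\sqrt{1+|\nabla\chi|^2},\qquad Y=\nabla\chi/w,\qquad U_\chi=w\nu+\nabla\chi,
\]
\[
\Theta_S(\chi)=(g^{ij}-Y^iY^j)(\nabla_i\nabla_j\chi+wh_{ij})=w\big(\dv Y+H-h(Y,Y)\big).
\]
Up to the factor $w$, this is Jang's operator. Barriers for it near trapped surfaces are familiar from \cite{SY81,AM09}. We combine them with the method of maximizing the Lorentzian distance, as in \cite{BF76}.

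\begin{lemma}\label{barrier}
Let $S$ be a compact spacelike hypersurface with boundary in a globally hyperbolic vacuum spacetime. Let $\chi\ge0$ be smooth in its interior, with $\chi\to\infty$ at $\partial S$ and $\Theta_S(\chi)\le-c_1<0$. Then no complete asymptotically flat maximal hypersurface $\Sigma$ meets $I^+(\{\chi=0\})$.
\end{lemma}

Of asymptotic flatness we use only that $h$ is bounded and that $\Sigma$ carries a smooth proper function $\varphi\ge0$ with bounded gradient and Hessian. One takes $\varphi=r$ near infinity. We do not assume that $\Sigma$ is a Cauchy surface.

\begin{proof}
We recall two consequences of the second variation formula in vacuum \cite[Chapter 10]{ON83}. Suppose that a future timelike geodesic of length $l$ is longest among nearby curves starting on a spacelike hypersurface $S'$. If the curves have a fixed endpoint, then $H_{S'}\ge-3/l$ at the starting point. If they may end anywhere on a spacelike hypersurface $\Sigma'$, then $H_{S'}\ge H_{\Sigma'}$ at the two ends.

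For $x$ near an interior point $x_0\in S$ and for small $a$, the points
\[
\exp_x\big((\chi(x)-\chi(x_0)+a)\,U_\chi(x)\big)
\]
form a hypersurface $S'_a$. It is orthogonal to these geodesics, because $\langle U_\chi,V\rangle=V\chi$ for $V$ tangent to $S$. At $x_0$, the hypersurface $S'_0$ has tangent vectors $e_i+\chi_iU_\chi$, metric $g_{ij}+\chi_i\chi_j$, and second fundamental form $\nabla_i\nabla_j\chi+wh_{ij}$. So its mean curvature there is $\Theta_S(\chi)(x_0)$.

Let $d$ be the Lorentzian distance, and consider the continuous function
\[
u(y)=\sup_{x\in S}\big(d(x,y)-\chi(x)\big).
\]
If $u(y)>0$, the supremum is attained at an interior point $x_0$, by a geodesic of some length $l\ge u(y)$. By the first variation formula its initial velocity is $U_\chi(x_0)$. For small $a>0$, the reverse triangle inequality shows that the rest of this geodesic is longest from $S'_a$ to $y$ among nearby curves. Letting $a\to0$, we get $-c_1\ge-3/l$. Hence $u\le3/c_1$ everywhere.

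Suppose that $\Sigma$ meets $I^+(\{\chi=0\})$, where $u>0$. For small $\varepsilon>0$, the function $u-\varepsilon\varphi$ attains a positive maximum on $\Sigma$, at a point $y_0$. The corresponding geodesic from $x_0$ to $y_0$ has final velocity $U_{-\varepsilon\varphi}(y_0)$. Form $\Sigma'_{-a}$ from $(\Sigma,-\varepsilon\varphi,y_0)$ in the same way as above. Again by the reverse triangle inequality, the geodesic is longest from $S'_a$ to $\Sigma'_{-a}$ among nearby curves. Letting $a\to0$ and using $H_\Sigma=0$, we obtain
\[
-c_1\ge\Theta_S(\chi)(x_0)\ge\Theta_\Sigma(-\varepsilon\varphi)(y_0)=O(\varepsilon).
\]
This is false for small $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

The construction has a large integer parameter $J$ and a small parameter $\eta>0$. In Steps 1 to 3 the constants depend on neither, unless we say so.

\medskip\noindent\emph{Step 1. Maximal data.} We use the conformal method. Let $Z$ be the quotient of $\R\times S^2$ by $(z,\omega)\mapsto(-z,-\omega)$. This is $\mathbb{RP}^3$ minus a point. It has one end, on which we take $z>0$. Put
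\[
\gamma=dz^2+d\omega^2,\qquad\sigma_0=\tfrac1{\sqrt3}(2dz^2-d\omega^2),\qquad\mathcal P=-8\Delta_\gamma+2.
\]
The tensor $\sigma_0$ is parallel and trace free, and $|\sigma_0|^2=2$. The operator $\mathcal P$ is the conformal Laplacian, and $\mathcal P\cosh(z/2)=0$. Its Green function is positive, is comparable to the inverse distance at bounded distances, and decays exponentially. We write $\mathcal P^{-1}$ for the Green operator.

Choose a chart $\{|y|<2\}$, centred at a point $o$, in which $\gamma=\Omega^4|dy|^2$. Let $\zeta\ge0$ be a cutoff function supported in the chart and equal to $1$ on $\{|y|\le1\}$. Let $\rho=(|y|^2+4^{-J})^{1/2}$ on $\{|y|\le1\}$. Extend $\rho$ to a positive function on $Z$, with uniform bounds, so that it equals $1$ outside the chart.

Every Euclidean ball supports a nonzero smooth symmetric tensor that is trace free and divergence free; see \cite{D12}. Take such a tensor $\kappa$ supported in $\{\frac12<|y|<1\}$. By conformal covariance,
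\[
\sigma=\sigma_0+\Omega^{-2}\sum_{j=0}^J2^{13j/5}\kappa_{ab}(2^jy)\,dy^ady^b
\]
is trace free and divergence free for $\gamma$. Also $|\sigma|\le C\rho^{-13/5}$. If $\phi>0$ solves
\begin{equation}\label{Lich}
\mathcal P\phi=|\sigma|^2\phi^{-7},
\end{equation}
then $g=\phi^4\gamma$ and $h=\phi^{-2}\sigma$ are maximal vacuum data.

For $0<\mu<1$, put $w_\mu=\mathcal P^{-1}(\zeta\rho^{-\mu-2})$. The bounds on the Green function show that $w_\mu\asymp\rho^{-\mu}$ on the chart, and that $w_\mu\to0$ as $z\to\infty$, uniformly in $J$. Define
\[
\phi_+=\eta\cosh(z/2)+1+Aw_{2/5},\qquad\phi_-=\eta\cosh(z/2)+\mathcal P^{-1}(|\sigma|^2\phi_+^{-7}).
\]
We have $|\sigma|^2\phi_+^{-7}\le CA^{-7}\rho^{-12/5}$ on $\{|y|\le1\}$, and $|\sigma|^2\phi_+^{-7}\le2$ elsewhere. So $\phi_+$ is a supersolution for a fixed large $A$. It follows that $0<\phi_-\le\phi_+$, and hence that $\phi_-$ is a subsolution. Thus \eqref{Lich} has a smooth solution $\phi$ between them.

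The function $\phi-\eta\cosh(z/2)$ is bounded on the end, with all its derivatives. Taking $r$ to be a multiple of $e^z$, we see that the data satisfy \eqref{AF} with $\epsilon=\frac12$ and with constants depending on $\eta$. Let $\M$ be their maximal development.

Put $D=\{\eta\cosh(z/2)\le1\}$. On $D$ and its unit neighbourhood,
\begin{equation}\label{phi}
\phi\asymp\rho^{-2/5}.
\end{equation}
The upper bound comes from $\phi_+$. For the lower bound, note that within distance $C\rho(x)$ of $x$ there is a ball of radius $\rho(x)/C$ on which $|\sigma|^2\phi_+^{-7}\ge\rho(x)^{-12/5}/C$. If $\rho(x)$ is small, this ball lies in the support of one term of the sum. Otherwise it lies where $\sigma=\sigma_0$. Integrating the Green function over it gives $\phi_-(x)\ge\rho(x)^{-2/5}/C$.

\medskip\noindent\emph{Step 2. A contracting graph.} Put $\ell=\rho^{1/5}$. Rescale the $\gamma$-ball of radius $\rho(x)/C$ about $x\in D$ to unit size. By \eqref{Lich}, \eqref{phi} and elliptic estimates, the data $(\ell(x)^{-2}g,\ell(x)^{-1}h)$ are nondegenerate there and bounded in every $C^k$. By (A), the Gaussian coordinates $(t,x)$ of $Z$ in $\M$ exist for $x\in D$ and $|t|\le\theta\ell(x)$, with the same scale invariant bounds.

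Let $\psi=(1+w_{1/10})/\phi$. On $D$ we have $\psi\asymp\rho^{3/10}=\ell^{3/2}$ and $|\nabla^k\psi|_g\le C_k\ell^{3/2-k}$. The scalar curvature of $g$ is $|h|^2$, so conformal covariance gives
\[
L\psi\ge\tfrac18(-8\Delta_g+|h|^2)\psi=\tfrac18\phi^{-5}\big(2+\zeta\rho^{-21/10}\big)\ge\ell^{-1/2}/C\ge1/C.
\]
By Taylor's formula at scale $\ell$, the graph $t=\lambda\psi$ has mean curvature
\[
-\lambda L\psi+O\big(\ell^{-1}(\lambda\ell^{1/2})^2\big)=-\lambda L\psi+O(\lambda^2).
\]

The development of $(\R\times S^2,\gamma,\sigma_0)$ has the form $-dt^2+a_1(t)^2dz^2+a_2(t)^2d\omega^2$, with $a_1'(0)>0$. Fix $\lambda>0$ so small that $a_1'(\lambda)>0$ and that the graph has $H\le-3c_1$ over $D$, for some $c_1>0$.

\medskip\noindent\emph{Step 3. The barrier.} Put $\varsigma=a_1(\lambda)(z+\log\eta)$. For small $\eta$, any fixed bounded range of $\varsigma$ lies in $D$. On it, $\phi_+$, $\phi_-$ and $\psi$ tend to $1$ as $\eta\to0$, uniformly in $J$; for $\phi_-$ we use $\mathcal P^{-1}2=1$. So the data converge there smoothly to $(\gamma,\sigma_0)$, and the graph converges to the cylinder $t=\lambda$. On this cylinder $|\nabla\varsigma|=1$, $\Delta\varsigma=0$ and $h(\nabla\varsigma,\nabla\varsigma)>0$.

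Choose a smooth function $b(\varsigma)$ with $0\le b'\le c_1$, such that $b=0$ for $\varsigma\le0$ and $\{b=1\}=[\varsigma_1,\infty)$. Let $S$ be the part of the graph over the compact set $\{\varsigma\le\varsigma_1\}\subset Z$, and put
\[
\chi=\int_0^\varsigma\frac{b}{\sqrt{1-b^2}}.
\]
Since $1-b=O((\varsigma_1-\varsigma)^2)$, we have $\chi\to\infty$ at $\partial S$. The field
\[
Y=\frac{b\,\nabla\varsigma}{\sqrt{1-b^2+b^2|\nabla\varsigma|^2}}
\]
is smooth up to $\partial S$. On the limiting cylinder $\dv Y-h(Y,Y)\le b'\le c_1$. Fix $\eta$, independently of $J$, so small that $\dv Y-h(Y,Y)\le2c_1$ on $S$. Then $\Theta_S(\chi)\le-c_1$.

Put $\ell_0=\ell(o)=2^{-J/5}$. Since $\chi=0$ over $o$, Lemma \ref{barrier} shows that no complete asymptotically flat maximal hypersurface contains a point $(t,o)$ with
\begin{equation}\label{gap}
C\ell_0^{3/2}<t<\theta\ell_0.
\end{equation}

\medskip\noindent\emph{Step 4. The initial surface.} Constants may now depend on the fixed $\eta$. For small $\beta>0$, let $M_0$ be the graph $t=\beta\ell_0\,\zeta(2^Jy)$ over $Z$. It is a small compactly supported deformation of $Z$, hence a spacelike Cauchy surface of $\M$. So its maximal development is $\M$, and it satisfies \eqref{AF}.

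By \eqref{phi}, its metric is comparable to $\rho^{-8/5}|dy|^2$ on $\{|y|\le1\}$. Elsewhere it is comparable to $\cosh^4(z/2)\gamma$. The eigenvalues of the differential of $y\mapsto\rho^{-4/5}y$ lie between $\frac15\rho^{-4/5}$ and $\rho^{-4/5}$. Multiply this map by a constant so that it fixes the unit sphere, and extend it by the identity. It is then a bi-Lipschitz map from $M_0$ to the fixed asymptotically flat manifold $(Z,\cosh^4(z/2)\gamma)$, uniformly in $J$ and $\beta$. Hence \eqref{Sob} and \eqref{vol} hold with fixed $\alpha_0,\alpha_1$.

The region where $\rho\asymp2^{-j}$ contributes at most $C2^{j/5}$ to $E_1^2$ and at most $C2^{3j/5}$ to $E_2^2$. The complement of the chart contributes $O(1)$. For large $J$, the support of the term $j=J-2$ of $\sigma$ contributes at least $2^{J/5}/C$ to $\int|h|^4$. Therefore
\[
E_1^2\asymp\ell_0^{-1},\qquad E_2^2\le C\ell_0^{-3}.
\]
Conditions \eqref{H1} and \eqref{H2} are scale invariant, so we may check them with $\ell_0$ as the unit of length. Then $E_1\asymp1$ and $E_2\le C$. Moreover $H$ is supported in a set of bounded volume, and $|H|+|\nabla H|+|\nabla^2H|\le C\beta$. Given $\epsilon_0$, both conditions thus hold for some $\beta\in(0,\theta)$ and all large $J$.

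Finally take $J$ so large that $t=\beta\ell_0$ satisfies \eqref{gap}. Then $(\beta\ell_0,o)\in M_0$ is the required point. \qed

\end{document}
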